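\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=\textit{\alph*)}}
\numberwithin{equation}{section}\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}\newcommand{\fF}{\mathfrak F}
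\newcommand{\fG}{\mathfrak G}\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}\newcommand{\MF}{\mathsf{MF}}
\newcommand{\tK}{\widetilde K}\newcommand{\tM}{\widetilde M}
\newcommand{\<}{\langle}\renewcommand{\>}{\rangle}
\newcommand{\qH}{quasi-Hamiltonian}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\id}{id}

\title{Multiplicity free quasi-Hamiltonian manifolds for arbitrary compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the multiplicity free (twisted) \qH\ manifolds of an arbitrary compact Lie group, with no compactness or convexity assumption on the manifold. Knop's classification covers convex manifolds for simply connected groups. In general both its existence part and its uniqueness part fail. We compute the obstruction to existence explicitly and parametrize all manifolds with given combinatorial data.
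\end{abstract}

\maketitle

\section{Introduction}

A \qH\ manifold, in the sense of Alekseev--Malkin--Meinrenken \cite{AMM}, carries an action of a compact Lie group $K$ and a moment map with values in $K$, possibly twisted by an automorphism $\tau$. It is \emph{multiplicity free} if its symplectic reductions are discrete. Knop \cite{Kn16} classified these manifolds under two hypotheses: $K$ is simply connected and the manifold is convex. They then correspond bijectively to \emph{spherical pairs} $(\cP,\Lambda)$, where $\cP$ is a convex subset of an alcove $\cA$ and $\Lambda$ is a lattice. The revised version \cite{Kn22}, which treats compact manifolds, keeps the hypothesis on $K$. So groups such as $SO(n)$, $U(n)$ and $PU(n)$ are not covered.

In this paper we remove both hypotheses. The group $K$ need not even be connected.

The combinatorial datum now has the following form. The set $\cP$ is replaced by a space $Q$ which is only locally embedded in $\cA$. There is also a group $\Gamma$ acting on $Q$ with $Q/\Gamma=M/K$. It is a subgroup of a discrete group $\Omega$, which is $\pi_1(K)$ in the connected untwisted case. The datum determines a two-term complex $\fD$ of constructible sheaves on $Q$. Our main result, Theorem~\ref{thm:main}, says that the datum comes from a manifold if and only if an explicit class in $H^3_\Gamma(Q,\fD)$ vanishes, and that the manifolds then form a principal homogeneous space for $H^2_\Gamma(Q,\fD)$. Already for compact $SU(2)\times SO(3)$-manifolds, the obstruction can be non-zero and the manifold can fail to be unique.

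For semisimple $K$ and compact $M$ the answer needs no cohomology. There is an extension $N$ of the finite group $\Omega$ by a torus, and the manifolds correspond bijectively to conjugacy classes of pairs $(\cP,H)$, where $\cP$ is a polytope and $H\subseteq N$ is a subgroup on which certain characters are trivial (Theorem~\ref{thm:finite}). The subgroup $H$ takes the place of Knop's lattice. For simply connected $K$ we find that every datum, convex or not, is realized (Corollary~\ref{cor:sc}).

We rely on the local theory of Brion \cite{Br}, Sjamaar \cite{Sj}, Losev \cite{Lo1} and Knop \cite{Kn11}, and we take from \cite{Kn16} the idea of regarding the local models as a gerbe. There the class of the gerbe lies in a group which is shown to vanish. Here the group does not vanish, so the class has to be computed. We do this by means of local anti-symplectic involutions, which show that the class is concentrated along the walls of $Q$. What remains is one sign for each spherical root, and it is determined with the help of wonderful varieties of rank one.

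For tori, classifications of this kind are due to Karshon--Lerman \cite{KL} (non-compact Hamiltonian actions) and Duistermaat--Pelayo \cite{DP} (compact non-Hamiltonian ones). Mol \cite{Mol} classifies faithful multiplicity free actions of \emph{regular} proper symplectic groupoids by a cohomology group and an obstruction class. The conjugation action of a non-abelian connected group is not regular, and spherical roots do not occur in these works. The equivariant models of Borovoi--Gagliardi \cite{BG} pose a Galois-theoretic analogue of our existence problem. For involutions of (quasi-)Hamiltonian manifolds in general see \cite{OS,Sch}.

The results are stated in Section~\ref{sec:class} and proved in Sections~\ref{sec:real}--\ref{sec:coh}. The examples in Section~\ref{sec:ex} can be read directly after Section~\ref{sec:class}.

\section{Twisted conjugacy classes}\label{sec:conj}

Let $K$ be a compact Lie group with an automorphism $\tau$, and fix a scalar product on $\fk$ which is invariant under $K$ and $\tau$. We write $K\tau$ for $K$ with the action $k\cdot x=kx\tau(k)^{-1}$. Let $\theta^L,\theta^R$ be the Maurer--Cartan forms, $\eta=\frac1{12}\<\theta^L,[\theta^L,\theta^L]\>$ and $\Theta=\frac12(\theta^R+\tau^{-1}\theta^L)$. A \emph{\qH\ $K\tau$-manifold} is a $K$-manifold $M$ with an invariant $2$-form $\omega$ and an equivariant map $m:M\to K\tau$ such that
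\[
d\omega=-m^*\eta,\qquad \iota(\xi)\omega=\<\xi,m^*\Theta\>,\qquad
\ker\omega_p=\{\xi p\mid \Ad(m(p))\tau\xi=-\xi\}.
\]
It is \emph{multiplicity free} if all spaces $m^{-1}(x)/K_x$ are discrete.

\emph{We always assume that $M/K$ is connected, that $\tau$ acts trivially on $\pi_0(K)$, and that $m(M)\subseteq K^0$.} The last two conditions are empty for connected $K$, and they cost nothing in general. Indeed, let $u\in m(M)$ and let $K'$ be the stabilizer of the component $K^0u$ of $K\tau$. Then $M=K\times^{K'}m^{-1}(K^0u)$, and one replaces $(K,\tau,m)$ by $(K',\Ad(u)\tau,mu^{-1})$ as in \cite[Lemma 4.1]{Kn16}.

Let $\tK=K_s\times\fz$ be the universal cover of $K^0$, with $K_s$ compact and $\fz$ a vector group, and let $\pi=\pi_1(K^0)$. Let $G$ be the group of pairs consisting of an element $k\in K$ and a lift to $\tK$ of the map $x\mapsto k\cdot x$. It is a Lie group with $G/\pi=K$, and it acts properly on $\tK$. The twisted conjugation action of $\tK$ on itself defines a surjection $\tK\to G^0$. Put
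\[
\Omega:=G/G^0 .
\]
If $K$ is connected then $\Omega=\pi/(1-\tau)\pi$. If moreover $\tau=\id$ then $G=K\times\pi$.

The axioms above make sense for $G$-manifolds with a map to $\tK$, since the forms $\eta$ and $\Theta$ can be pulled back. The functor
\begin{equation}\label{eq:cover}
M\mapsto\tM:=M\times_{K^0}\tK
\end{equation}
is an equivalence from \qH\ $K\tau$-manifolds to such \emph{\qH\ $G$-manifolds}. Its inverse is the quotient by $\pi$, which acts freely and properly because it does so on $\tK$.

The $G^0$-orbits in $\tK$ are described by \cite[Thm.~4.2]{Kn16} for $K_s$ and by the decomposition $\fz=\fz^\tau\oplus(1-\tau)\fz$. There is an abelian subalgebra $\fa\subseteq\fk^\tau$ and a polyhedron $\cA\subseteq\fa$, the product of an alcove and $\fz^\tau$, such that $a\mapsto e^a\in\tK$ induces a homeomorphism $\cA\to\tK/G^0$. The stabilizer $L_a\subseteq G^0$ of $e^a$ is compact and connected, with maximal torus $S:=\exp\fa\subseteq G^0$. For $a\in\cA$, the tangent cone of $\cA$ at $a$ is a Weyl chamber of $L_a$. The interior of $\cA$ is a connected component of $\{a\in\fa\mid L_a=S\}$. We identify the character group $\Xi(S)$ with a lattice in $\fa$ by $\tilde\lambda(\exp\xi)=e^{2\pi i\<\lambda,\xi\>}$.

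\begin{lemma}\label{lem:N}
Let $N:=\{g\in G\mid g\cdot e^{\cA}=e^{\cA}\}$. There is an exact sequence
\[
1\to S\to N\to\Omega\to1 .
\]
An element $n\in N$ acts on $\cA$ by an affine isometry with linear part $\Ad(n)|_\fa$.
\end{lemma}

\begin{proof}
An element of $N\cap G^0$ fixes $e^\cA$ pointwise, so $N\cap G^0=S$. Let $a$ be an interior point of $\cA$. Each component of $G$ contains an element $g$ with $g\cdot e^a=e^b$ and $b\in\cA$. Then $L_b=gSg^{-1}$ contains $S$, so $b$ is interior and $g$ normalizes $S$. Hence $g\cdot e^{a+\xi}=e^{b+\Ad(g)\xi}$ for all $\xi\in\fa$. The isometry $a+\xi\mapsto b+\Ad(g)\xi$ preserves the set of points with stabilizer $S$, so it maps $\cA$ onto itself. Thus $g\in N$.
\end{proof}

So $\Omega$ acts properly on $\cA$, and it acts on $S$. For $\Gamma\subseteq\Omega$ we denote by $N_\Gamma\subseteq N$ and $G_\Gamma\subseteq G$ its preimages.

\section{The local structure}\label{sec:local}

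This section collects the known results which we use. Let $a\in\cA$ and let $B\subseteq\fl_a$ be a small ball around $0$. Then $e^Be^a$ is a slice for $G^0$ in $\tK$. For a \qH\ $G^0$-manifold $M$ put $M_a:=m^{-1}(e^Be^a)$, and define $\mu:M_a\to B$ by $m=e^\mu e^a$. Let $\varpi$ be the $2$-form $\varpi_\xi(\xi_1,\xi_2)=\<g(\ad\xi)\xi_1,\xi_2\>$ on $\fl_a$, where $g(x)=(\sinh x-x)/x^2$.

\begin{theorem}\label{thm:cross}
The functor $M\mapsto(M_a,\omega-\mu^*\varpi,\mu)$ is an equivalence from \qH\ $G^0$-manifolds with moment image in $G^0\cdot e^Be^a$ to Hamiltonian $L_a$-manifolds with moment image in $B$.
\end{theorem}

This is \cite[Thm.~5.4]{Kn16}; see also \cite{AMM,Me}. It is stated there for $\fz=0$. Apart from the existence of the slice, its proof uses only the double, fusion, and reduction by a free and proper action, and so it applies to $\tK$ unchanged. Note that $\varpi$ is invariant under isometric automorphisms of $\fl_a$ and under central translations, and that it changes sign under $\xi\mapsto-\xi$.

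Now let $L$ be a compact connected group with maximal torus $S$, and let $X$ be a smooth affine spherical $L_\CC$-variety. Its weight monoid $\Lambda_X^+$ spans a convex cone $C_X$ and a group $\Lambda_X$. A closed embedding into a unitary representation makes $X$ a Hamiltonian $L$-manifold. The next theorem is due to Brion, Sjamaar and Losev; see \cite[\S2]{Kn11}.

\begin{theorem}\label{thm:models}
\begin{enumerate}
\item The monoid $\Lambda_X^+$ equals $C_X\cap\Lambda_X$ and determines $X$.
\item The moment map induces a homeomorphism $X/L\to C_X$. Its fiber over a point of the relative interior of $C_X$ is an $S$-orbit, whose isotropy group is the annihilator of $\Lambda_X$.
\item In a multiplicity free Hamiltonian $L$-manifold, every orbit in $\mu^{-1}(0)$ has a neighborhood which is isomorphic to a neighborhood of $\mu^{-1}(0)$ in some $X$. Up to isomorphism, this germ depends only on $(C_X,\Lambda_X)$.
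\end{enumerate}
\end{theorem}

Let $\Sigma_X$ be the set of simple roots of the root system of $X$ in the sense of \cite{Kn96}. It is linearly independent, and $\Aut^{L_\CC}(X)$ is the subgroup of $\operatorname{Hom}(\Lambda_X,\CC^*)$ on which $\Sigma_X$ is trivial. By \cite[Thm.~2]{Lo2}, $\Sigma_X$ arises from the primitive spherical roots by doubling those which are not in the root lattice of $L$ and those which are \emph{distinguished}. The distinguished ones are:
\begin{itemize}
\item a simple root of $L$ whose two colors have the same valuation on $\Lambda_X$;
\item $\alpha_1+\dots+\alpha_k$ of type $\mathsf B_k$, if $\alpha_2,\dots,\alpha_k$ move no color;
\item $2\alpha_1+\alpha_2$ of type $\mathsf G_2$, where $\alpha_2$ moves no color.
\end{itemize}

\begin{definition}\label{def:datum}
A \emph{spherical datum} $D=(Q,\psi,\Lambda,\Gamma)$ consists of a connected second countable Hausdorff space $Q$, a map $\psi:Q\to\cA$, a subgroup $\Lambda\subseteq\Xi(S)$, and a subgroup $\Gamma\subseteq\Omega$ acting continuously on $Q$, such that:
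\begin{enumerate}
\item For each $q\in Q$ there is a smooth affine spherical $(L_{\psi(q)})_\CC$-variety $X_q$ with $\Lambda_{X_q}=\Lambda$ such that $\psi$ maps a neighborhood of $q$ homeomorphically onto a neighborhood of $\psi(q)$ in $\psi(q)+C_q$, where $C_q:=C_{X_q}$.
\item The map $\psi$ is $\Gamma$-equivariant and $\Lambda$ is $\Gamma$-stable.
\end{enumerate}
\end{definition}

If $\psi$ is the inclusion of a convex set $\cP$, then \emph{a)} says that $(\cP,\Lambda)$ is a spherical pair in Knop's sense. In general, $\Gamma$ acts properly on $Q$ because it does so on $\cA$.

Let $M$ be multiplicity free. The space $\tM/G^0$ carries an $\Omega$-action and an equivariant map $\psi$ to $\cA$. Its local models provide a locally constant lattice $\Lambda$. If $Q$ is a connected component and $\Gamma$ is its stabilizer, then Theorems \ref{thm:cross} and \ref{thm:models} show that $(Q,\psi,\Lambda,\Gamma)$ is a spherical datum, and $M/K=Q/\Gamma$.

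Conversely, a manifold \emph{of type $D$} is a multiplicity free $M$ together with an $\Omega$-equivariant homeomorphism $\tM/G^0\cong\Omega\times^\Gamma Q$ which respects $\psi$ and $\Lambda$. Let $\MF(D)$ be the set of their isomorphism classes. Call two data isomorphic if the $\Omega$-spaces $\Omega\times^\Gamma Q$, with their maps and lattices, are isomorphic. Then the set of isomorphism classes of all multiplicity free manifolds is
\[
\coprod_{[D]}\MF(D)/\Aut(D).
\]
So the classification problem is to determine $\MF(D)$.

Fix $D$. Let $\fb$ be the real span of $\Lambda$, let $\Lambda^\vee\subseteq\fb$ be the dual lattice, and let $A:=\fb/\Lambda^\vee$. This is the quotient of $S$ with character group $\Lambda$. The set $\psi(Q)$ lies in a coset of $\fb$. A function on an open subset of $Q$ is \emph{smooth} if it is locally the pull-back of a smooth function on this coset. It then has a gradient and a Taylor series at every point, because $Q^0:=\{q\mid C_q=\fb\}$ is dense. Put $\Sigma(q):=\Sigma_{X_q}$, and let $W(q)$ be the reflection group on $\fb$ which it generates.

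For $U\subseteq Q$ open, let $\fM(U)$ be the groupoid of multiplicity free \qH\ $G^0$-manifolds $M'$ with lattice $\Lambda$ and with an identification $M'/G^0=U$ over $\cA$. The two theorems above say that $\fM$ is a gerbe: objects exist locally, and any two are locally isomorphic. For $M'\in\fM(U)$ let $Y$ be the set of points $p$ which lie over some $q\in U\cap Q^0$ and satisfy $m(p)=e^{\psi(q)}$. It is a principal $A$-bundle over $U\cap Q^0$.

The following is Knop's automorphism theorem \cite[Thms.~9.1, 9.2 and (9.4)]{Kn11}, transported by Theorem~\ref{thm:cross} as in \cite[Thm.~7.4]{Kn16}. For the normalization of the roots see also \cite[\S11]{Kn16}.

\begin{theorem}\label{thm:aut}
\begin{enumerate}
\item If $y$ is near $q$ then $\Sigma(y)=\{\sigma\in\Sigma(q)\mid\<\sigma,\psi(y)-\psi(q)\>=0\}$.
\item An automorphism of $M'$ acts on $Y$ as multiplication by an $A$-valued function. This identifies the sheaf of automorphisms with the sheaf $\fL$ of maps to $A$ which are locally of the form $\exp\nabla f$, where $f$ is smooth and satisfies at every point $q$:
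\begin{enumerate}[label=\textit{\roman*)}]
\item the Taylor series of $f$, without its linear term, is $W(q)$-invariant;
\item $\<\sigma,\nabla f(q)\>\in\ZZ$ for all $\sigma\in\Sigma(q)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\section{Classification of multiplicity free manifolds}\label{sec:class}

A \emph{wall} of $D$ is a pair consisting of an element $\sigma\in\Lambda$ and a connected component $Z$ of $\{q\mid\sigma\in\Sigma(q)\}$. We denote it by $Z$ and its root by $\sigma_Z$. The walls form a locally finite $\Gamma$-stable family $\cW$ of closed sets. For an abelian group $R$ let $R_\cW$ be the direct sum of the constant sheaves $R$ on the walls. Its group of global sections is $R^\cW$.

Let $\fE$ be the group of affine functions on $\psi(Q)+\fb$, and let $\fE_\Lambda$ be the subgroup of those with gradient in $\Lambda^\vee$. We regard both as constant sheaves on $Q$. The map $r(f):=(\<\sigma_Z,\nabla f\>)_Z$ gives an exact sequence of $\Gamma$-equivariant complexes, each placed in degrees $0$ and $1$:
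\begin{equation}\label{eq:D}
0\to\fD:=[\fE_\Lambda\xrightarrow{r}\ZZ_\cW]\longrightarrow[\fE\xrightarrow{r}\RR_\cW]\longrightarrow[A\xrightarrow{r}U(1)_\cW]\to0 .
\end{equation}

Next we attach a character to each wall $Z$. Since $\sigma:=\sigma_Z$ is dominant-positive, i.e., a non-negative combination of simple roots of $L_{\psi(q)}$, it is non-negative on $C_q$. So near $q$ the wall is a face of $C_q$. Its relative interior $Z^\circ$ is therefore dense and connected. For $q\in Z^\circ$ this face is the largest linear subspace of $C_q$, and it is central in $\fl_{\psi(q)}$ because $C_q$ lies in a Weyl chamber. Hence $C=C_q$, $L=L_{\psi(q)}$ and $X=X_q$ do not depend on $q\in Z^\circ$.

Write $\sigma=\sum m_\alpha\alpha$ in terms of the simple roots of $L$, and choose root vectors $e_\alpha$ of length one. An element $n$ of the stabilizer $N_Z\subseteq N_\Gamma$ of $Z$ normalizes $L$, permutes its simple roots and fixes $\sigma$. Define $u_\alpha(n)$ by $\Ad(n)e_\alpha=u_\alpha(n)e_{n\alpha}$. Put $\varepsilon_Z(n):=-1$ in the following two cases, and $\varepsilon_Z(n):=1$ otherwise:
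\begin{itemize}
\item $\sigma$ is a simple root of $L$, and $n$ interchanges the valuations $v^+\ne v^-\in\Lambda^\vee$ of the two colors of $X$ moved by $\sigma$;
\item $\sigma=\alpha_1+\dots+\alpha_k$ has support of type $\mathsf A_k$ with $k\ge3$ odd, and $n$ reverses this diagram.
\end{itemize}
The character of the wall is
\begin{equation}\label{eq:chi}
\chi_Z:N_Z\to U(1),\qquad \chi_Z(n):=\varepsilon_Z(n)\prod_\alpha u_\alpha(n)^{m_\alpha}.
\end{equation}
It does not depend on the $e_\alpha$, and its restriction to $S$ is $\tilde\sigma$.

Choose lifts $n_\gamma\in N$ of the elements $\gamma\in\Gamma$, with $n_1=1$. Choose a representative $Z_0$ in each $\Gamma$-orbit of walls and, for each $Z$ in this orbit, an element $\nu_Z\in N_\Gamma$ with $\nu_ZZ_0=Z$. Define $c(\gamma,\delta)\in A$ and $e(\gamma)\in U(1)^\cW$ by
\begin{equation}\label{eq:cocycle}
c(\gamma,\delta):=\text{image of }n_\gamma n_\delta n_{\gamma\delta}^{-1}\in S,\qquad
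e(\gamma)_{\gamma Z}:=\chi_{Z_0}(\nu_{\gamma Z}^{-1}n_\gamma\nu_Z).
\end{equation}
Then $dc=1$ and $de=r(c)$. So $(c,e)$ defines a class in $H^2(\Gamma,[A\to U(1)^\cW])$, which is independent of the choices. Pull it back to the equivariant hypercohomology of $Q$ and apply the connecting homomorphism of \eqref{eq:D}. The result is the \emph{obstruction}
\[
o(D)\in H^3_\Gamma(Q,\fD).
\]

\begin{theorem}\label{thm:main}
Let $K$ be any compact Lie group with twist $\tau$, and let $D$ be a spherical datum. Then $\MF(D)$ is non-empty if and only if $o(D)=0$. In that case $H^2_\Gamma(Q,\fD)$ acts simply transitively on $\MF(D)$.
\end{theorem}

\begin{corollary}\label{cor:sc}
If $\Gamma=1$, for instance if $K$ is connected and simply connected, then $D$ is realized by a manifold, and there is a canonical bijection $\MF(D)\cong H^2(Q,\fD)$.
\end{corollary}

For compact manifolds, only group cohomology is needed.

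\begin{theorem}\label{thm:compact}
A manifold of type $D$ is compact if and only if $Q/\Gamma$ is compact. In that case $\psi$ is a homeomorphism onto a closed convex set $\cP\subseteq\cA$.

Whenever $Q$ is a convex subset of $\cA$, the map $Z\mapsto\sigma_Z$ identifies $\cW$ with the finite set $\Sigma:=\bigcup_q\Sigma(q)$, and
\[
H^i_\Gamma(Q,\fD)=H^i(\Gamma,[\fE_\Lambda\to\ZZ^\Sigma])\quad\text{for all }i.
\]
\end{theorem}

For $\Gamma=1$ these groups vanish when $i\ge2$, and we recover \cite[Thm.~6.7]{Kn16}.

\begin{definition}
Assume that $\Omega$ is finite. Let $\cP\subseteq\cA$ be a convex polytope, and let $H\subseteq N$ be a closed subgroup which stabilizes $\cP$. Let $\Lambda_H$ be the group of characters of $S$ which are trivial on $H\cap S$. The pair $(\cP,H)$ is \emph{spherical} if
\begin{enumerate}
\item $(\cP,\Lambda_H)$ satisfies Definition~\ref{def:datum}\,\emph{a)}, and
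\item $\chi_Z$ is trivial on $H\cap N_Z$ for every wall $Z$, where $\Gamma:=HS/S$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:finite}
Assume that $\Omega$ is finite, for instance that $\fk$ is semisimple. Then there is a bijection between
\begin{itemize}
\item isomorphism classes of compact multiplicity free \qH\ $K\tau$-manifolds, and
\item $N$-conjugacy classes of spherical pairs $(\cP,H)$.
\end{itemize}
Here $\cP$ is the image of a component of $\tM/G^0$, and $H$ is the stabilizer in $N$ of a point of $Y$ which lies over a $\Gamma$-fixed point of the relative interior of $\cP$.
\end{theorem}

\section{Real structures}\label{sec:real}

We fix $D$ and describe the gerbe $\fM$ in terms of torsors. Let $\fF$ be the sheaf of smooth functions which satisfy condition \emph{i)} of Theorem~\ref{thm:aut} at every point. Let $\fF_0\subseteq\fF$ consist of those whose full Taylor series at every $q$ is $W(q)$-invariant. Put $\fG:=\fF/\fE_\Lambda$. By $f\mapsto\exp\nabla f$, this is a sheaf of maps to $A$, and it contains the constant maps.

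\begin{lemma}\label{lem:sheaves}
The formula $r(f)=(\<\sigma_Z,\nabla f\>|_Z)_Z$ defines exact sequences
\[
0\to\fF_0\to\fF\xrightarrow{r}\RR_\cW\to0,\qquad
0\to\fL\to\fG\xrightarrow{r}U(1)_\cW\to0 .
\]
Moreover, $H^i_\Gamma(Q,\fF_0)=0$ for $i\ge1$.
\end{lemma}

\begin{proof}
At a point of $Z$, the Hessian of $f$ is invariant under the reflection in $\sigma_Z$. So the derivative of $\<\sigma_Z,\nabla f\>$ vanishes in all directions perpendicular to $\sigma_Z$. As $Z$ is locally convex and perpendicular to $\sigma_Z$, the function $r(f)$ is locally constant on $Z$. It vanishes if and only if the linear term of $f$ at each $q$ is $W(q)$-invariant. Since $\Sigma(q)$ is linearly independent, $r$ is surjective on stalks, already on affine functions. This gives the first sequence. The second one then follows from Theorem~\ref{thm:aut}.

By Theorem~\ref{thm:aut}\,\emph{a)}, a smooth function of $|\psi-\psi(q)|^2$ is a section of $\fF_0$ near $q$. So the sheaf of $\RR$-algebras $\fF_0$ has bump functions, and therefore $\Gamma$-invariant partitions of unity. Since $\Gamma$ acts properly, and in particular with finite stabilizers, the vanishing follows.
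\end{proof}

Let $M'\in\fM(U)$, $q\in U$ and $a=\psi(q)$. A \emph{Chevalley involution} of $L_a$ is an involutive automorphism $\vartheta$ which inverts $S$. It exists, it is unique up to $\Ad(S)$, and it is an isometry of $\fl_a$ because it is one on $\fa$. A \emph{real structure at $q$} is a diffeomorphism $\rho$ of the part of $M'_a$ over a neighborhood of $q$ such that, for some $\vartheta$,
\begin{equation}\label{eq:real}
\rho(lp)=\vartheta(l)\rho(p),\qquad\rho^*\omega=-\omega,\qquad\mu\circ\rho=-\vartheta\circ\mu .
\end{equation}
Since $-\vartheta$ changes the sign of $\varpi$, one may replace $\omega$ here by the symplectic form $\omega-\mu^*\varpi$.

The map $-\vartheta$ is the identity on $\fa$. So $\rho$ preserves the fibers of $Y$, and $\rho(gp)=g^{-1}\rho(p)$ for $g\in A$ and $p\in Y$. A section of $Y$ over the points of $Q^0$ near $q$ is called \emph{real at $q$} if it is fixed by a real structure at $q$.

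\begin{lemma}\label{lem:real}
\begin{enumerate}
\item Real sections at $q$ exist, for every choice of $\vartheta$.
\item A section which is real at $q$ is real at all nearby points.
\item If $s$ and $s'$ are real at $q$, then $s'=gs$ near $q$ with $g$ a section of $\fG$. If both belong to the same $\vartheta$, then $r(g)^2=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{a)} Twist the action on the Hamiltonian manifold $M'_a$ by $\vartheta$, negate its symplectic form, and replace $\mu$ by $-\vartheta\mu$. The result is a multiplicity free Hamiltonian manifold with the same cone and the same lattice. By Theorem~\ref{thm:models}\,\emph{c)} it is isomorphic to $M'_a$ near $q$, and an isomorphism is a real structure $\rho$. In each fiber of $Y$, the fixed points of $\rho$ form a torsor for the $2$-torsion subgroup of $A$. So they form a covering of $Q^0$ near $q$. This covering has a section because $Q^0$ is convex there.

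\emph{b)} Let $y$ be near $q$ and $b=\psi(y)$. Then $L_b$ is the centralizer of $b-a$ in $L_a$, so $\vartheta$ restricts to a Chevalley involution of $L_b$. Near $y$ we have $M'_b=\mu^{-1}(\fl_b)$, with moment map $\mu-(b-a)$. Hence $\rho$ restricts to a real structure at $y$.

\emph{c)} Let $\rho,\rho'$ fix $s,s'$, and let $\vartheta'=\Ad(z)\vartheta$ with $z\in S$. Then $\varphi:=z^{-1}\rho'\rho^{-1}$ is an automorphism of the Hamiltonian germ, so it is a section of $\fL$. Write $s'=gs$ with $g$ a map from $Q^0$ to $A$. Then
\[
gs=\rho'(gs)=g^{-1}z\varphi\,s,\qquad\text{so}\qquad g^2=z\varphi .
\]
Near $q$ we have $z\varphi=\exp\nabla f$ with $f$ in $\fF$. Since $Q^0$ is connected near $q$, the map $g$ differs from $\exp\nabla(f/2)$ by a constant. So it extends to a section of $\fG$. If $\vartheta'=\vartheta$ we take $z=1$ and get $r(g)^2=r(\varphi)=1$.
\end{proof}

For $V\subseteq U$ open, let $\cS(M')(V)$ be the set of sections of $Y$ over $V\cap Q^0$ which near each $q\in V$ have the form $gs$, with $g$ in $\fG$ and $s$ real at $q$. By the lemma, $\cS(M')$ is a $\fG$-torsor on all of $U$. It is functorial in $M'$, and automorphisms act on it through $\fL\subseteq\fG$. Consequently all local isomorphisms $M'\to M''$ induce the same map $\cS(M')/\fL\to\cS(M'')/\fL$. These quotients therefore glue to a $U(1)_\cW$-torsor $\cT$ on $Q$ which depends only on $D$.

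Let $n\in N_\Gamma$ have image $\gamma$. An \emph{$n$-isomorphism} from $M'\in\fM(U)$ to $M''\in\fM(\gamma U)$ is a diffeomorphism $\phi$ over $\gamma$ with
\[
\phi(gp)=ngn^{-1}\phi(p),\qquad\phi^*\omega=\omega,\qquad m\circ\phi=n\cdot m .
\]
In other words, it is an isomorphism onto $M''$ from the object of $\fM(\gamma U)$ obtained by twisting $M'$ with $n$. By Lemma~\ref{lem:N}, it maps $Y$ to $Y$, cross-sections to cross-sections, and real structures to real structures. So it induces a $\gamma$-semilinear map $\cS(M')\to\cS(M'')$. The induced map on $\cT$ depends only on $n$. In this way $N_\Gamma$ acts on $\cT$, and $S$ acts through $S\to A\to U(1)^\cW$.

An \emph{equivariant pair} $(\cS,t)$ consists of an $N_\Gamma$-equivariant $\fG$-torsor $\cS$ on $Q$, on which $S$ acts through $S\to A\subseteq\fG(Q)$, and an $N_\Gamma$-equivariant morphism of torsors $t:\cS\to\cT$ over $r$.

\begin{proposition}\label{prop:equiv}
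The groupoid of manifolds of type $D$ is equivalent to the groupoid of equivariant pairs.
\end{proposition}

\begin{proof}
First disregard $N_\Gamma$. By Lemma~\ref{lem:sheaves}, the pairs $(\cS,t)$ over open subsets of $Q$ form a gerbe with band $\fL$. The functor $M'\mapsto(\cS(M'),\cS(M')\to\cT)$ is a morphism of gerbes which is the identity on the bands. Hence it is an equivalence. It commutes with twisting by $n\in N_\Gamma$, so it is also bijective on $n$-isomorphisms, and it respects their composition.

Now let $M$ be of type $D$, and let $M'\subseteq\tM$ be the preimage of $Q$. Then $\tM=G\times^{G_\Gamma}M'$. We have $G_\Gamma=G^0N_\Gamma$ and $G^0\cap N_\Gamma=S$. So by \eqref{eq:cover}, giving $M$ amounts to giving an object $M'\in\fM(Q)$ and an action of $N_\Gamma$ on it which extends that of $S$ and in which each $n$ acts by an $n$-isomorphism. Under the equivalence these are exactly the equivariant pairs.
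\end{proof}

\section{The characters of the walls}\label{sec:walls}

The torsor $\cT$ is a family of locally constant $U(1)$-torsors $\cT_Z$, one on each wall. We now determine it.

\begin{proposition}\label{prop:T}
Each $\cT_Z$ is constant, and $N_Z$ acts on its global sections by $\chi_Z$.
\end{proposition}

We begin with the algebraic part of the proof.

\begin{lemma}\label{lem:sign}
Let $X$ be a smooth affine spherical $L_\CC$-variety, let $\sigma\in\Sigma_X$, and let $f\ne0$ be a rational Borel eigenfunction of weight $\sigma$. Let $\theta$ be a pinned automorphism of $L_\CC$ which fixes $\sigma$, and let $j$ be an automorphism of $X$ with $j(gp)=\theta(g)j(p)$. Then $f\circ j=-f$ in the following two cases, and $f\circ j=f$ otherwise:
\begin{itemize}
\item $\sigma$ is simple and $\theta$ interchanges the valuations of its two colors;
\item $\sigma=\alpha_1+\dots+\alpha_k$ is of type $\mathsf A_k$, with $k\ge3$ odd, and $\theta$ reverses its support.
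\end{itemize}
\end{lemma}

\begin{proof}
The quotient of the open orbit of $X$ by $\Aut^{L_\CC}(X)$ has weight lattice $\ZZ\Sigma_X$ and spherical roots $\Sigma_X$. It therefore has a wonderful embedding \cite[Cor.~7.2]{Kn96}, to which $f$ and $j$ descend. Pass to the stable subvariety of rank one with spherical root $\sigma$, and then to its localization at the support of $\sigma$ \cite[\S3.2]{Lu}. We obtain a $j$-stable wonderful variety $X'$ of rank one for the adjoint group $G'$ whose Dynkin diagram is the support of $\sigma$. Its spherical root is $\sigma$, and $f$ restricts to a non-zero eigenfunction on it. A simple root of $G'$ moves a color of $X'$ if and only if it moves one of $X$. If $\sigma$ is simple, its two colors in $X'$ correspond to its two colors in $X$. The possible $X'$ are listed in \cite[Table~1]{Wa}.

Suppose first that $\theta$ is trivial on the support. Then $j$ is a $G'$-automorphism of $X'$. It is the identity unless $\sigma$ is distinguished for $X'$. The distinguished types $\mathsf B_k$ and $\mathsf G_2$ cannot occur, since $\sigma$ would then be a distinguished root of $X$ and would have been doubled. There remains $X'=\PP^1\times\PP^1$ with $\sigma$ simple. Its non-trivial automorphism is the exchange of the factors, which interchanges the two colors and changes the sign of $f$. The two colors have different valuations on $\Lambda_X$ because $\sigma$ was not doubled. So $j$ interchanges them if and only if $\theta$ interchanges their valuations.

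Now suppose that $\theta$ is not trivial on the support. The table leaves two families. Neither has non-trivial $G'$-automorphisms, so $j$ is determined by $\theta$. Conjugation by the maximal torus does not change the scalar $(f\circ j)/f$, so we may use any pinning.

The first family is $X'=\PP(\CC^{2k})$ for the orthogonal group of $Q_0=\sum_{i=1}^k x_ix_{-i}$, $k\ge2$. It includes the types $\mathsf A_1\times\mathsf A_1$ and $\mathsf D_3=\mathsf A_3$. Here $f=x_1^2/Q_0$ and $j$ interchanges $x_k$ and $x_{-k}$. So $f\circ j=f$.

The second family is $X'=\PP(V)\times\PP(V^*)$, with $\dim V=k+1\ge3$ and $\sigma=\alpha_1+\dots+\alpha_k$. Here $f=x(v)y(\xi)/\xi(v)$, where $x$ and $y$ are linear Borel eigenfunctions. The pinned automorphism is given by an antidiagonal map $J:V\to V^*$ with alternating signs, so $J^t=(-1)^kJ$, and $j(v,\xi)=(J^{-1}\xi,Jv)$. We may assume $x=y\circ J$. Then $j$ fixes the numerator of $f$ and multiplies the denominator by $(-1)^k$.
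\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:T}]
Let $\sigma,C,L,X$ be attached to $Z$ as in Section~\ref{sec:class}, and let $F:=C\cap\sigma^\perp$. This is a central subspace of $\fl$. Fix $a\in\psi(Z^\circ)$, so that $\psi(Z^\circ)\subseteq a+F$.

\emph{Step 1: constancy.} The constructions of Section~\ref{sec:real} involve only cross-sections. So they apply to the Hamiltonian manifold $X$ over $C$ and give a locally constant $U(1)$-torsor $\cT^X$ on the wall $F$ of $\sigma$. Moving $q$ inside $Z^\circ$ changes the cross-section at $q$ only by a central shift of the moment map, since $\varpi$ is invariant under such shifts. Thus the restriction of $\cT_Z$ to $Z^\circ$ is the pull-back of $\cT^X$ by $\psi-a$. It is constant because $F$ is a vector space. Each point of $Z$ has arbitrarily small neighborhoods which meet $Z^\circ$ in a non-empty connected set, so sections extend uniquely from $Z^\circ$ to $Z$.

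\emph{Step 2: translations.} Consider the pairs $(\theta,v)$, where $v\in F$ and $\theta$ is an isometric automorphism of $L$ which preserves $S$, the positive roots, $\Lambda$, $C$ and $\sigma$. They form a group, which acts on $C$ by $y\mapsto\theta y+v$. As in Section~\ref{sec:real}, this group acts on $\cT^X$ by means of local $\theta$-equivariant isomorphisms of $X$. It therefore acts on the global sections by a character $\chi$. An element $n\in N_Z$ acts as the pair $(\Ad(n),na-a)$.

Fix a Chevalley involution $\vartheta$. By Lemma~\ref{lem:real}\,\emph{c)}, the sections which are real for $\vartheta$ reduce the structure group of $\cT^X$ to $\{\pm1\}$. The pairs $(\id,v)$ preserve this reduction, so $\chi(\id,v)=\pm1$. As $F$ is divisible, $\chi(\id,v)=1$.

It remains to show that $\chi(\Ad(n),0)=\chi_Z(n)$. Multiplying $n$ by $s\in S$ multiplies both sides by $\tilde\sigma(s)$. So we may assume that all $u_\alpha(n)$ equal $1$. Then $\theta:=\Ad(n)$ is pinned and has finite order $d$, and the claim is $\chi(\theta,0)=\varepsilon_Z(n)$.

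\emph{Step 3: an algebraic representative.} By Theorem~\ref{thm:models}\,\emph{a)} there is a $\theta$-equivariant automorphism $j$ of $X$. The diagonalizable group $\Aut^{L_\CC}(X)$ is the product of its maximal compact subgroup and a real vector group. It contains $j^d$, which commutes with $j$. After dividing $j$ by the $d$-th root of the vector part of $j^d$, we may assume that $j$ and $L$ generate a compact group. We give $X$ the Hamiltonian structure coming from an embedding into a unitary representation of that group. Then $j$ is symplectic and $\mu\circ j=\theta\circ\mu$. So $j$ represents $(\theta,0)$.

\emph{Step 4: evaluation.} Let $s$ be a section of $\cS(X)$ near $0\in C$. Write $j(s(y))=g(\theta y)\,s(\theta y)$ with $g$ a section of $\fG$. Then $\chi(\theta,0)=\tilde\sigma(g(0))$.

Let $\lambda\in\Lambda$ be a $\theta$-fixed weight in the relative interior of $C$, let $y$ be a small positive multiple of $\lambda$, and put $p:=s(y)$. We claim that no non-zero Borel eigenfunction in $\CC[X]$ vanishes at $p$. This is the usual shifting trick. For a suitably scaled highest weight vector $w$ of the simple module $V(\lambda)$, the point $(p,w)\in X\times V(\lambda)$ has moment zero. By the Kempf--Ness theorem its orbit is closed, so an invariant function separates it from $X\times\{0\}$. We may take this function homogeneous of degree $k>0$ in the second variable. Fixing that variable at $w$ gives an eigenfunction of weight $k\lambda$ which is non-zero at $p$. Since $\lambda$ is interior, every other eigenfunction divides a power of this one, and the claim follows.

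So the function $f$ of Lemma~\ref{lem:sign} is defined and non-zero at $p$. From $j(p)=g(y)p$ we get
\[
\varepsilon_Z(n)f(p)=f(j(p))=\tilde\sigma(g(y))^{-1}f(p).
\]
Letting $y$ tend to $0$ gives $\chi(\theta,0)=\varepsilon_Z(n)$.
\end{proof}

\section{Cohomology computations}\label{sec:coh}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:T} we can choose a global section $t_{Z_0}$ of $\cT_{Z_0}$ for each representative $Z_0$. The sections $\nu_Zt_{Z_0}$ form a global section $t_0$ of $\cT$, and $n_\gamma t_0=e(\gamma)t_0$ with $e$ as in \eqref{eq:cocycle}.

Let $(\cS,t)$ be an equivariant pair. On a fine open cover $(U_i)$ of $Q$, choose sections $s_i$ of $\cS$ with $t(s_i)=t_0$. Define $g_{i\gamma j}\in\fG(U_i\cap\gamma U_j)$ by $n_\gamma s_j=g_{i\gamma j}s_i$. Then
\[
g_{i\gamma j}\cdot\gamma(g_{j\delta k})=c(\gamma,\delta)\,g_{i,\gamma\delta,k},\qquad r(g_{i\gamma j})=e(\gamma).
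\]
Conversely, every solution of these equations defines an equivariant pair. The equations say that $(c,e)$ is the coboundary of $g$ in the equivariant \v Cech complex with values in $[\fG\to U(1)_\cW]$, a complex which is quasi-isomorphic to $\fL$. Hence a pair exists if and only if the class of $(c,e)$ in $H^2_\Gamma(Q,[\fG\to U(1)_\cW])$ vanishes. Two pairs differ by a $\Gamma$-equivariant $\fL$-torsor, so $H^1_\Gamma(Q,[\fG\to U(1)_\cW])$ then acts simply transitively on their isomorphism classes.

Now consider the exact sequence of complexes
\[
0\to\fD\to[\fF\to\RR_\cW]\to[\fG\to U(1)_\cW]\to0 .
\]
By Lemma~\ref{lem:sheaves}, the middle complex is quasi-isomorphic to $\fF_0$ and has no cohomology in positive degrees. So the connecting homomorphism is an isomorphism
\[
H^i_\Gamma(Q,[\fG\to U(1)_\cW])\xrightarrow{\sim}H^{i+1}_\Gamma(Q,\fD),\qquad i\ge1 .
\]
The sequence \eqref{eq:D} maps to this one, so the class of $(c,e)$ is sent to $o(D)$. The theorem follows from Proposition~\ref{prop:equiv}.
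\end{proof}

We shall use twice that
\begin{equation}\label{eq:onto}
r:\fG(Q)^\Gamma\to(U(1)^\cW)^\Gamma\quad\text{is surjective.}
\end{equation}
Indeed, $\Gamma$ permutes the coordinates, so an invariant element lifts to $(\RR^\cW)^\Gamma$. From there it lifts to $\fF(Q)^\Gamma$ because $H^1_\Gamma(Q,\fF_0)=0$.

\begin{proof}[Proof of Corollary \ref{cor:sc}]
The trivial torsor $\fG$ and a global section of $\cT$ form a pair. By \eqref{eq:onto}, its isomorphism class does not depend on the section. This gives a canonical base point of $\MF(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
The first assertion follows from $M/K=Q/\Gamma$. If $Q/\Gamma$ is compact then $\psi$ is proper, since $\Gamma$ acts properly on $\cA$. Locally, $\psi$ is a homeomorphism onto a convex set. The local-to-global convexity principle \cite{BK} says that a proper map with this property, from a connected Hausdorff space to a convex set, has convex image and connected fibers. The fibers of $\psi$ are also discrete, so $\psi$ is a closed embedding.

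Let $Q$ be convex and $\sigma\in\Sigma$. The function $\<\sigma,\cdot\>$ has a local minimum, hence a global one, at every $q$ with $\sigma\in\Sigma(q)$. By Theorem~\ref{thm:aut}\,\emph{a)}, these points form an open and closed subset of the convex set of minima. So they form a single wall, and this wall is convex. The set $\Sigma$ is finite because there are finitely many groups $L_a$, each with finitely many spherical roots. Constant sheaves on $Q$ and on the walls have no higher cohomology, so the equivariant cohomology of $\fD$ is the group cohomology of its complex of global sections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Since $\Omega$ is finite, Theorem~\ref{thm:compact} shows that the data of compact manifolds are those for which $Q=\cP$ is a polytope. Fix such a datum and a $\Gamma$-fixed point $x\in\cP^0$. We classify the equivariant pairs $(\cS,t)$.

For $i\ge1$ we have $H^i(\Gamma,\fE)=0$, and Lemma~\ref{lem:sheaves} gives $H^i_\Gamma(\cP,\fF)=H^i(\Gamma,\RR^\Sigma)=0$. Comparing the quotients $A=\fE/\fE_\Lambda$ and $\fG=\fF/\fE_\Lambda$, we see that
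\[
H^1(\Gamma,A)\to H^1_\Gamma(\cP,\fG)
\]
is an isomorphism. Evaluation at $x$ is a left inverse, hence the inverse.

Evaluating $\cS$ at $x$ gives an $A$-torsor $Y_x$ with an action of $N_\Gamma$. For a manifold it is the fiber of $Y$ over $x$. The torsors $\cS$ and $\fG\times^AY_x$ differ by a class in $H^1_\Gamma(\cP,\fG)$ whose value at $x$ is zero, so they are isomorphic. Moreover $Y_x=N_\Gamma/H$, where $HS=N_\Gamma$ and $\Lambda_H=\Lambda$. Thus the possible $\cS$ correspond bijectively to the $S$-conjugacy classes of such subgroups $H$, and the correspondence does not depend on $x$.

An equivariant morphism $t:\fG\times^A(N_\Gamma/H)\to\cT$ is the same as an $H$-fixed global section of $\cT$. By Proposition~\ref{prop:T}, one exists if and only if every $\chi_Z$ is trivial on $H\cap N_Z$. Two choices of $t$ differ by an element of $(U(1)^\cW)^\Gamma$, and so by \eqref{eq:onto} they differ by an automorphism of $\cS$. Hence $\MF(D)$ is the set of $S$-conjugacy classes of subgroups $H$ with $HS=N_\Gamma$, $\Lambda_H=\Lambda$ and $(\cP,H)$ spherical. Finally, choosing another component of $\tM/G^0$ replaces $(\cP,H)$ by an $N$-conjugate, and all $N$-conjugates arise in this way.
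\end{proof}

\begin{remark}
The proofs also apply to ordinary Hamiltonian $K$-manifolds. One replaces $\tK$ by $\fk^*$, $G$ by $K$, $\cA$ by a Weyl chamber and $\varpi$ by $0$. For connected $K$ one has $\Omega=1$, and Corollary~\ref{cor:sc} then classifies all multiplicity free Hamiltonian manifolds, convex or not. For a torus there are no walls and $H^2(Q,\fD)=H^2(Q,\Lambda^\vee\oplus\RR)$, which is the answer of \cite{KL}.
\end{remark}

\section{Examples}\label{sec:ex}

In all examples $K$ is connected and $\tau=\id$. Thus $\Omega=\pi_1(K)$, and $S$ is a maximal torus of $K$.

\subsection*{1. Fundamental groups of odd order}

\begin{proposition}
For every spherical datum one has $2\,o(D)=0$. If $\Gamma$ is finite of odd order, then $o(D)=0$.
\end{proposition}

\begin{proof}
Let $\vartheta$ be a Chevalley involution of $K$, and let it act on $G=K\times\pi$ through the first factor. The map $x\mapsto\vartheta(x)^{-1}$ of $\tK$ is $\vartheta$-equivariant and fixes $e^\cA$ pointwise. So $\vartheta$ preserves $N$, inverts $S$ and acts trivially on $\Omega$. If $\vartheta(n)=s^2n$ with $s\in S$, then $sn$ is $\vartheta$-fixed. Hence all $n_\gamma$ and $\nu_Z$ can be chosen in $N^\vartheta$, and then $c^2=1$. The antilinear extension of $\vartheta$ to $\fk_\CC$ preserves each root space and commutes with $N^\vartheta$. If we choose the $e_\alpha$ to be fixed by it, then all $u_\alpha(n)$ with $n\in N^\vartheta\cap N_Z$ are real, so $e^2=1$. Thus $(c,e)$ takes values in a complex of $\mathbb F_2$-vector spaces, and both claims follow.
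\end{proof}

In particular, every spherical datum for $PU(2k+1)$ or for the adjoint group of type $\mathsf E_6$ is realized.

\subsection*{2. Failure of uniqueness and of existence}

Let $K=SU(2)\times SO(3)$. Then $\Omega=\ZZ/2$, $N\cong U(1)\times O(2)$, and $\cA=\cA_1\times\cA_2$ is a rectangle. The group $\Omega$ reflects $\cA_2$ in its midpoint $b$. We write weights as $(k,l)\in\ZZ^2$, so that the root of $SU(2)$ is $\alpha=(2,0)$. Let $w\in O(2)$ be a reflection, and take $\Gamma=\Omega$.

First let $\cP=\cA_1\times\{b\}$ and $\Lambda=\ZZ\times0$. The local model at both ends is $\CC^2$, and there are no walls. The subgroup $H$ is generated by $SO(2)$ and one of the two elements $(\pm1,w)$, and these two choices are not conjugate. So there are exactly two manifolds with this datum. They are
\[
S^4\times\RR\PP^2\qquad\text{and}\qquad(S^4\times S^2)/(\ZZ/2).
\]
Here $S^4$ is the spinning sphere of \cite{AMW}, $\RR\PP^2\subseteq SO(3)$ is the class of half-turns, and $\ZZ/2$ acts by $-1\in SU(2)$ and the antipodal map.

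Next let $a=(0,b)$ and, for small $\delta>0$,
\[
\cP=a+\{(k,l)\mid |l|\le k\le\delta\},\qquad\Lambda=\{(k,l)\in\ZZ^2\mid k\equiv l\bmod2\}.
\]
This is a $\Gamma$-stable spherical datum. At $a$ we have $L_a=SU(2)\times SO(2)$, and the local model is $SL(2,\CC)$, with $SO(2)\cong U(1)$ acting on the right. At all other points $L=S$, and at the other two vertices the primitive edge vectors form a basis of $\Lambda$. The only wall is $Z=\{a\}$, with root $\alpha$. Its colors have the valuations $(k\pm l)/2$, which $\Gamma$ interchanges. Hence $\chi_Z(z,w)=-z^2$.

A subgroup $H$ for this datum contains an element $(z,w')$ with $w'$ a reflection. Its square $(z^2,1)$ lies in $H\cap S=\{(1,1),(-1,-1)\}$, so $z^2=1$ and $\chi_Z(z,w')=-1$. Therefore \emph{no manifold has this datum}, and $o(D)\ne0$. Note that $N\to\Omega$ splits here, so the obstruction is caused entirely by the sign $\varepsilon_Z$.

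\subsection*{3. Unitary groups}

Let $\pi_1(K)\cong\ZZ$, for instance $K=U(n)$, and let $Q/\Gamma$ be compact. If $\Gamma=1$ there is exactly one manifold. Otherwise $\Gamma\cong\ZZ$ has cohomological dimension one, and Theorem~\ref{thm:compact} gives
\[
H^3_\Gamma(Q,\fD)=0,\qquad H^2_\Gamma(Q,\fD)=\big(\ZZ^\Sigma/r(\fE_\Lambda)\big)_\Gamma\quad\text{(coinvariants)}.
\]
So every such datum is realized, but possibly in infinitely many ways. For example, take $K=U(1)\times SU(2)$, $\cP=\cA=\RR\times\cA_1$, $\Lambda=\ZZ\oplus\ZZ\alpha$ and $\Gamma=\Omega$. The local model along both walls is $\CC^*\times SL(2,\CC)/\CC^*$, and $\Sigma=\{2\alpha,-2\alpha\}$. The compact manifolds with this datum form a torsor for $\ZZ^2/\ZZ(2,-2)\cong\ZZ\oplus\ZZ/2$.

\subsection*{4. A non-convex example}

Let $K=SU(2)\times SU(3)$. Let $Q$ be the product of a short interval $[0,\delta)\subseteq\cA_1$ and an open annulus in the interior of the alcove of $SU(3)$. Let $\Lambda$ be the sum of $\ZZ\alpha$ and the weight lattice of $SU(3)$. There is one wall $Z$, the annulus over $0$, and its root is $2\alpha$. Therefore
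\[
H^2(Q,\fD)=\operatorname{coker}\big(H^1(Q,\fE_\Lambda)\to H^1(Z,\ZZ)\big)=\ZZ/2 .
\]
So there are exactly two manifolds over $Q$, although $H^2(Q,\Lambda^\vee\oplus\RR)=0$. In contrast to the toric case, the topology of the walls enters the classification.

\end{document}
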